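\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Two-phase solutions of the variable coefficient complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The complex Ginzburg-Landau equation (CGLE) has few known exact solutions other than travelling waves. In this paper, all two-phase families of Hirota type are determined for the CGLE with arbitrary complex valued analytic coefficients depending on space and time. Such a family exists if and only if the equation is equivalent to one of three normal forms. The first is the nonlinear Schr\"odinger equation (NLSE). The second is a dissipative equation with constant coefficients, for which a new breather and a new collision of two fronts are obtained in closed form. The third is an infinite-dimensional class of dissipative equations whose families solve a linear system. It follows that bright multi-solitons of Hirota form exist only for equations equivalent to the NLSE, and that no change of variables, even a complex valued one, carries the Peregrine solitons to any other CGLE.
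\end{abstract}

\section{Introduction}
Near an oscillatory instability, the slow modulation of a pattern in a dissipative medium obeys the complex Ginzburg-Landau equation (CGLE), whether the medium is a fluid, a laser or a chemical reactor~\cite{Cross,Aranson}. Its exact solutions are the elements from which more complicated regimes are described.

For the nonlinear Schr\"odinger equation (NLSE), Hirota's method gives multi-solitons as ratios $G/F$~\cite{Hirota}. The Peregrine soliton and the Akhmediev breather have the same form~\cite{Peregrine,Akhmediev}. Nozaki and Bekki adapted the method to the CGLE by writing the field as $G/F^{1+\ii\alpha}$, which yields pulses, fronts and holes~\cite{NB84,BN85}. Conte, Musette, Ng and Wu completed the list of travelling waves with meromorphic intensity~\cite{CMNW}. Much less is known about interacting waves. When the ratio of the nonlinear and dispersive coefficients is not real, the only closed form of this kind appears to be the collision of two fronts in~\cite{NB84}.

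Variable coefficients describe inhomogeneous and modulated media. Single pulses have been constructed for time-dependent coefficients~\cite{Fang,Chow}. For coefficients depending on both variables, Gagnon and Winternitz described the point transformations~\cite{Gagnon}. \"Ozemir and G\"ung\"or found the equations that pass the Painlev\'e test and reduced them to the NLSE~\cite{Ozemir}. Uchiyama proposed that complex characteristic variables reduce a general variable coefficient CGLE to the NLSE, so that solitons, Peregrine solitons and breathers would carry over~\cite{Uchiyama}. These works leave open which equations actually possess such multi-wave solutions. The Painlev\'e test does not decide this, because it concerns the general solution.

This paper answers the question for solutions of Hirota type, with no assumption on the form of their dependence on space and time. Theorem~\ref{thm} lists all equations with a two-phase family, together with the families. The list contains a solution that appears to be new even for constant coefficients:
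\begin{equation}
\psi=\frac{2\ee^{3t}\cosh x+2(1+\ii)\ee^{6t}}{(1+2\ee^{3t}\cosh x+2\ee^{6t})^{1+\ii}}
\quad\text{solves}\quad
\psi_t=\psi_{xx}+2\psi-(1+3\ii)|\psi|^2\psi .
\label{eq:intro}
\end{equation}
The proof balances poles, as in the truncation method~\cite{WTC,Cariello,CM93}, but does so in the space of parameters, where the poles form a conic. The transfer of NLSE solutions is treated next, and it is shown that the reduction in~\cite{Uchiyama} cannot hold in the stated generality. Examples and physical models are discussed at the end.

\section{Two-phase solutions of the variable coefficient complex Ginzburg-Landau equation}
The equation is taken in the form
\begin{equation}
\psi_t=a\psi_{xx}+b\psi_x+c\psi+g|\psi|^2\psi ,
\label{eq:CGL}
\end{equation}
where $a,b,c,g$ are complex valued real-analytic functions of $(x,t)$ on a rectangle and $ag\neq0$. The equation $\ii\psi_t+p\psi_{xx}+q|\psi|^2\psi=(-\omega+\ii\gamma)\psi$ of~\cite{Uchiyama} is the case $a=\ii p$, $b=0$, $c=\gamma+\ii\omega$, $g=\ii q$. All statements are local. They hold near a generic point, that is, away from the zeros of finitely many nonzero analytic functions.

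Let $\mathcal V$ be the complex vector space spanned by $1,s_1,s_2,s_1s_2$. The parameters are either both real or related by $s_2=\bar s_1$. For $H\in\mathcal V$, the element of $\mathcal V$ taking the conjugate values at such parameters is denoted by $\bar H$. Elements of $\mathcal V$ are regarded as forms of bidegree $(1,1)$ on $\mathbb P^1\times\mathbb P^1$, and factors are understood in this sense. For a real constant $\alpha$, put
\[
\beta=\ii\alpha,\qquad \nu=1+\ii\alpha,\qquad F^{-\nu}=F^{-1}|F|^{-\ii\alpha}.
\]

\begin{definition}
A \emph{two-phase family} is a pair of analytic $\mathcal V$-valued functions $F(x,t)=\bar F(x,t)$ and $G(x,t)$ such that $\psi=GF^{-\nu}$ solves Eq.~\eqref{eq:CGL} for all parameter values, wherever $F\neq0$, and
\begin{itemize}
\item[(i)] $F$ and $G$ have no common factor at a generic point;
\item[(ii)] $F$ does not stay in a fixed two-dimensional subspace of $\mathcal V$.
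\end{itemize}
\end{definition}
Condition (ii) excludes a single wave, whose denominator involves only one combination of the parameters. Dark two-solitons, the translates of the Akhmediev breather or of the Peregrine soliton, and the collision in~\cite{NB84} are two-phase families. A variable $\alpha$ would give nothing more, since the terms containing $\log|F|$ would force $\alpha_x=\alpha_t=0$.

\subsection{Variable transformations}
Let $\psi=\Lambda(x,t)\varphi(\eta(x,t),\tau(t))$, where $\eta$ and $\tau$ are real and $\Lambda\eta_x\tau'\neq0$. Then $\varphi$ satisfies Eq.~\eqref{eq:CGL} with coefficients given by
\begin{equation}
\begin{aligned}
\tau'\hat a&=a\eta_x^2, &\qquad \tau'\hat b&=a\eta_{xx}+(b+2a\Lambda_x/\Lambda)\eta_x-\eta_t,\\
\tau'\hat g&=g|\Lambda|^2, & \tau'\hat c&=c+(a\Lambda_{xx}+b\Lambda_x-\Lambda_t)/\Lambda .
\end{aligned}
\label{eq:equiv}
\end{equation}
Equations related in this way, possibly after complex conjugation, are called \emph{equivalent}. A change of $\Lambda$ alone is called a gauge transformation. Equivalence preserves two-phase families. So does the rescaling $(F,G)\to(\rho F,\rho^\nu G)$ with $\rho(x,t)>0$, which leaves $\psi$ unchanged. The old letters are reused after each transformation.

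\begin{theorem}\label{thm}
Equation~\eqref{eq:CGL} has a two-phase family if and only if it is equivalent to one of the following equations. In the new variables, the members of the family are among the solutions listed, up to a constant phase factor.

\smallskip\noindent
{\rm(I)} The NLSE
\begin{equation}
\psi_t=\ii\psi_{xx}+2\ii\epsilon|\psi|^2\psi,\qquad \epsilon=\pm1 .
\label{eq:I}
\end{equation}
The members are $\psi=h+Z/F$, where $h\not\equiv0$ solves the NLSE and $F,Z$ satisfy Eqs.~\eqref{eq:quadric} and \eqref{eq:frame} with the coefficients \eqref{eq:darboux}.

\smallskip\noindent
{\rm(II)} The equation
\begin{equation}
\psi_t=\psi_{xx}-2\delta\psi+\delta(1+3\ii)|\psi|^2\psi,\qquad \delta=\pm1 .
\label{eq:II}
\end{equation}
The members are
\begin{equation}
\psi=\frac{e_1+e_2+2(1+\ii)e_1e_2}{(1+e_1+e_2+2e_1e_2)^{1+\ii}},\qquad
e_{1,2}=s_{1,2}\,\ee^{-3\delta t\pm kx}.
\label{eq:new}
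\end{equation}
Here $k=1$ and $s_1,s_2$ are real if $\delta=-1$, while $k=\ii$ and $s_2=\bar s_1$ if $\delta=1$. The limits $s_j\to\infty$ are included.

\smallskip\noindent
{\rm(III)} An equation
\begin{equation}
\psi_t=\psi_{xx}+b\psi_x-\nu C\psi-\nu(\nu+1)|\psi|^2\psi ,
\label{eq:III}
\end{equation}
where $b$ and $C$ are real functions such that $U=(b_x+C)/2$ and $W=C_x/2$ satisfy
\begin{equation}
U_t=U_{xx}+bU_x+2b_xU+2W_x,\qquad
W_t=W_{xx}+bW_x+(2b_x-C)W .
\label{eq:UW}
\end{equation}
The members are $\psi=F_xF^{-\nu}$, where $F$ is a real solution of
\begin{equation}
F_{xxx}+UF_x+WF=0,\qquad F_t=3F_{xx}+bF_x+CF .
\label{eq:lin}
\end{equation}

\smallskip\noindent
In {\rm(II)} and in {\rm(III)}, the resulting two-parameter set of solutions is uniquely determined by the original equation.
\end{theorem}
The proof occupies the rest of this section.

\subsection{Solvable condition on the pole curve}
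Substitution of $\psi=GF^{-\nu}$ into Eq.~\eqref{eq:CGL} gives
\begin{multline}
F\bigl[F(G_t-aG_{xx}-bG_x-cG)-\nu G(F_t-aF_{xx}-bF_x)+2a\nu G_xF_x\bigr]\\
=G\bigl[a\nu(\nu+1)F_x^2+gG\bar G\bigr].
\label{eq:tri}
\end{multline}
This is a polynomial identity, so it holds for independent complex $s_1$ and $s_2$. By (i), both $G$ and $\bar G$ are coprime to $F$, and
\begin{equation}
gG\bar G\equiv-a\nu(\nu+1)F_x^2 \pmod F .
\label{eq:pole}
\end{equation}

\begin{lemma}
The form $F$ is irreducible at a generic point.
\end{lemma}
\begin{proof}
Suppose not. After a constant M\"obius change of each parameter, $F=\rho(s_1+f_1)(s_2+f_2)$ with complex functions $\rho,f_1,f_2$. Restrict Eq.~\eqref{eq:pole} to each of the two lines $s_j+f_j=0$. This shows that $\partial_xf_j\ne0$ and that $G$ and $\bar G$ vanish where the lines cross. With $Y_j=\partial_xf_j/(s_j+f_j)$, it follows that
\[
G/F=l_0+l_1Y_1+l_2Y_2,\quad \bar G/F=\tilde l_0+\tilde l_1Y_1+\tilde l_2Y_2,\quad
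gl_j\tilde l_j=-a\nu(\nu+1)\quad(j=1,2).
\]
Up to terms of lower degree in the $Y_j$, one has $\partial_xY_j=-Y_j^2$ and $F_x/F=Y_1+Y_2$. Cubic terms therefore arise only from $a\psi_{xx}$ and $g|\psi|^2\psi$. The coefficient of $Y_1^2Y_2$ gives
\[
a\beta\nu(2l_1+l_2)+g(l_1^2\tilde l_2+2l_1l_2\tilde l_1)=0 .
\]
For $r=l_1/l_2$ this equation and its counterpart for $Y_1Y_2^2$ read
\[
\beta(2r+1)=(\beta+2)(r^2+2),\qquad \beta(2r+r^2)=(\beta+2)(1+2r^2).
\]
Subtraction gives $r^2=1$. The value $r=1$ is impossible, and $r=-1$ requires $\beta=-3/2$, which is not imaginary. \qed
\end{proof}

The curve $\mathcal C=\{F=0\}$ is thus a smooth conic, and restriction to $\mathcal C$ identifies $\mathcal V/\mathbb CF$ with the binary quadratic forms. By Eq.~\eqref{eq:pole}, the product of the restrictions of $G$ and $\bar G$ is a nonzero multiple of the square of that of $F_x$. Unique factorization leaves two cases.
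\begin{itemize}
\item[(A)] $F,G,\bar G$ are linearly dependent, and $G$ is proportional to $F_x$ on $\mathcal C$.
\item[(B)] $F,G,\bar G$ are linearly independent, and $F_x$ has two distinct zeros on $\mathcal C$. The first is a double zero of $G$ and the second is a double zero of $\bar G$.
\end{itemize}

\subsection{Reduction to a linear system}
\label{sec:A}
In case (A), $G=\Lambda(F_x+hF)$ for some functions $\Lambda$ and $h$. A rescaling of $F$ removes the real part of $h$, and a gauge transformation sets $\Lambda=1$. Then $G\bar G=F_x^2-h^2F^2$, and Eq.~\eqref{eq:pole} gives $g=-a\nu(\nu+1)$. With $F_x=G-hF$ in the term $2a\nu G_xF_x$, Eq.~\eqref{eq:tri} becomes
\begin{multline}
F\bigl[G_t-aG_{xx}-(b+2a\nu h)G_x-(c+a\nu(\nu+1)h^2)G\bigr]\\
=\nu G\bigl[F_t-aF_{xx}-2aG_x-bF_x\bigr].
\label{eq:fact}
\end{multline}
The last bracket must equal $\theta F$ for a function $\theta(x,t)$. Hence
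\begin{equation}
F_t=3aF_{xx}+BF_x+CF,\qquad G_t=aG_{xx}+(b+2a\nu h)G_x+KG,
\label{eq:FG}
\end{equation}
where $B=b+2ah$, $C=\theta+2ah_x$ and $K=c+a\nu(\nu+1)h^2+\nu\theta$.

If $F_{xx}$ were a combination of $F$ and $F_x$ on an open set, the plane spanned by $F$ and $F_x$ would be constant by Eq.~\eqref{eq:FG}. This contradicts (ii), so $F,F_x,F_{xx}$ are independent. They are real, as is $F_t$, and therefore $a,B,C$ are real.

Choose any variables in which $a=1$, and repeat the normalization. Substituting $G=F_x+hF$ into the second equation of \eqref{eq:FG} and using the first gives
\[
F_{xxx}+(1-\beta)hF_{xx}+UF_x+WF=0
\]
for some functions $U$ and $W$. These coefficients must also be real. Since $h$ is imaginary, $(1-\ii\alpha)h$ is real only if $h=0$. The same substitution now yields
\[
2U=b_x+C-K,\qquad 2W=C_x,\qquad c=K-\nu C,
\]
with $b$ and $K$ real. For $Q=K-U$, differentiation gives
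\begin{align*}
F_{xt}&=bF_{xx}+QF_x-WF,\\
F_{xxt}&=(b_x+Q)F_{xx}+(Q_x-W-bU)F_x-(W_x+bW)F .
\end{align*}
Compare the $x$-derivative of the last line with $-(UF_x+WF)_t$. The coefficients of $F_{xx}$ give $K_x=0$. Rescaling $F$ by a function of $t$, with the matching gauge transformation, then sets $K=0$. The coefficients of $F_x$ and $F$ give the two equations \eqref{eq:UW}. Thus case (A) leads to (III).

Conversely, Eq.~\eqref{eq:UW} makes the system \eqref{eq:lin} compatible, so it has a real basis of solutions $f_0,f_1,f_2$. The pair $F=f_0+s_1f_1+s_2f_2$, $G=F_x$ satisfies Eq.~\eqref{eq:fact} as well as (i) and (ii).

\subsection{Reduction to a moving frame}
\label{sec:B}
Case (B) is treated without assuming (ii), since this is needed in Sect.~\ref{sec:transfer}.

The quadratic form $\det(h_0+h_1s_1+h_2s_2+h_3s_1s_2)=h_0h_3-h_1h_2$ is nonzero exactly on the irreducible elements of $\mathcal V$. Rescale $F$ so that $\det F=\pm1$. Then $F_x$ and $F_t$ lie in the orthogonal complement $F^\perp$. Write
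\[
G=Z+hF,\qquad Z\in F^\perp .
\]
Let $u_j(s_1)$ and $v_j(s_2)$ be linear forms vanishing at the $j$th zero of $F_x$ on $\mathcal C$. They can be scaled so that $F=u_1v_2+u_2v_1$. The space $F^\perp$ is then spanned by $u_1v_1$, $u_2v_2$ and $u_1v_2-u_2v_1$. By their zeros on $\mathcal C$, these are proportional to $Z$, $\bar Z$ and $F_x$, respectively. Therefore
\[
F_x^2+RZ\bar Z=EF^2
\]
with nonzero functions $R$ and $E$, which are real because $Z\bar Z$ and $F^2$ are real and independent. Take $\int|E|^{1/2}\mathrm dx$ as the space variable and multiply $G$ by $|R/E|^{1/2}$. This gives
\begin{equation}
F_x^2+\epsilon Z\bar Z=\delta F^2,\qquad \epsilon,\delta\in\{1,-1\}.
\label{eq:quadric}
\end{equation}
None of the later transformations changes $|h|$.

The elements $F,F_x,Z,\bar Z$ form a basis of $\mathcal V$, and Eq.~\eqref{eq:quadric} generates all polynomial relations among them. Its derivative with respect to $x$ or $t$ is a multiple of itself. The multiple is zero, because $F_x$ and $F_t$ have no component along $F$. Hence the derivatives of the basis are given by matrices that are skew with respect to the quadratic form in Eq.~\eqref{eq:quadric}. After a change of the phase of $G$, which removes the term in $Z$ from $Z_x$, they read
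\begin{equation}
\begin{aligned}
F_{xx}&=\delta F-\epsilon(\kappa\bar Z+\bar\kappa Z), &\quad Z_x&=2\kappa F_x,\\
F_t&=TF_x+\epsilon(\mu\bar Z+\bar\mu Z), & Z_t&=2\delta\mu F+\ii\Omega Z+2\chi F_x,\\
F_{xt}&=\delta TF-\epsilon(\chi\bar Z+\bar\chi Z),
\end{aligned}
\label{eq:frame}
\end{equation}
with $T,\Omega$ real and $\kappa,\mu,\chi$ complex. Equating the mixed derivatives of $F$ and of $Z$ gives
\begin{align}
T_x&=-2\epsilon(\mu\bar\kappa+\bar\mu\kappa), & \chi&=T\kappa-\mu_x, \label{eq:c1}\\
\ii\Omega_x&=2\epsilon(\chi\bar\kappa-\bar\chi\kappa), & \kappa_t&=\chi_x+\ii\Omega\kappa+\delta\mu . \label{eq:c2}
\end{align}
By skewness, these also imply the equality of the mixed derivatives of $F_x$.

Put $w=F_x/F$, $P=Z/F$ and $m=2\kappa-\beta h$. Then $\psi=(P+h)|F|^{-\beta}$ and $w^2=\delta-\epsilon|P|^2$. Equation~\eqref{eq:frame} gives
\begin{align*}
|F|^\beta\psi_t={}&2\delta\mu+h_t+\ii\Omega P+2\chi w-(\nu P+\beta h)\bigl[Tw+\epsilon(\mu\bar P+\bar\mu P)\bigr],\\
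|F|^\beta\psi_x={}&-\nu wP+mw+h_x,\\
|F|^\beta\psi_{xx}={}&-\epsilon\nu(\nu+1)P^2\bar P+\epsilon\nu\bar\kappa P^2+\epsilon\nu(3\kappa+m)|P|^2+(\delta\nu^2-\epsilon m\bar\kappa)P\\
&-\epsilon m\kappa\bar P+(m_x-\beta h_x)w+h_{xx}-\delta(2\nu\kappa+\beta m).
\end{align*}
The monomials $P^j\bar P^l$ and $wP^j\bar P^l$ are linearly independent. Equation~\eqref{eq:CGL} is thus equivalent to the following relations, each labelled by its monomial; the relation for $P^2$ has been conjugated.
\begin{align}
P^2\bar P,\ wP:&\quad g=\epsilon a\nu(\nu+1),\qquad b=T, \label{eq:m1}\\
|P|^2,\ P^2:&\quad -\mu=a[5\kappa+(4+\beta)h]=\bar a[\kappa+(2-\beta)h], \label{eq:m2}\\
\bar P:&\quad -\beta h\mu=a[\nu(\nu+1)h^2-m\kappa], \label{eq:m3}\\
w:&\quad \chi=a(\kappa_x-\beta h_x)+T\kappa, \label{eq:m4}\\
P:&\quad \ii\Omega-\epsilon\beta h\bar\mu=a(\delta\nu^2-\epsilon m\bar\kappa)+c+2g|h|^2, \label{eq:m5}\\
1:&\quad 2\delta\mu+h_t=a[h_{xx}-\delta(2\nu\kappa+\beta m)]+bh_x+ch+g|h|^2h . \label{eq:m6}
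\end{align}
Eliminating $\mu$ from Eqs.~\eqref{eq:m2} and \eqref{eq:m3} yields
\begin{equation}
2\kappa^2+4\beta\kappa h+(\beta-2)h^2=0 .
\label{eq:quad}
\end{equation}

If $h\equiv0$, then $\kappa=\mu=\chi=0$. Equation~\eqref{eq:frame} shows that $F$ stays in a fixed plane and that $G=Z$ is a function of $(x,t)$ times a fixed element of $\mathcal V$.

Otherwise, write $\kappa=(z_1+\ii z_2)h$ with real $z_1,z_2$. The real and imaginary parts of Eq.~\eqref{eq:quad}, after division by $h^2$, and the equality of the moduli in Eq.~\eqref{eq:m2} give
\[
2\alpha z_2=z_1^2-z_2^2-1,\qquad 4z_1z_2+\alpha(4z_1+1)=0,\qquad 2z_1^2+2z_2^2+3z_1+1+\alpha z_2=0 .
\]
Elimination of $\alpha z_2$ leaves
\[
3z_2^2=-(5z_1+1)(z_1+1),\qquad (4z_1-1)z_2^2+(4z_1+1)(z_1^2-1)=0,
\]
and hence
\[
(z_1+1)(2z_1+1)^2=0 .
\]
With Eq.~\eqref{eq:m2}, the two roots correspond to
\begin{align}
&\alpha=0, &&\kappa=-h, &&\bar a=-a, &&\mu=ah, \label{eq:root1}\\
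&\alpha=\pm1, &&\kappa=-\tfrac12\nu h, &&\bar a=a, &&\mu=-\tfrac32\bar\nu ah . \label{eq:root2}
\end{align}
In both cases $\mu\bar\kappa$ is imaginary, so $T_x=0$ by Eq.~\eqref{eq:c1}. A time-dependent shift of $x$ then sets $T=b=0$.

\subsection{Integration of the two branches}
\label{sec:branches}
For the root \eqref{eq:root1}, Eqs.~\eqref{eq:c1} and \eqref{eq:m4} give $\chi=-(ah)_x=-ah_x$. Thus $a=a(t)$, and a change of time sets $a=\ii$. By Eq.~\eqref{eq:c2}, $\Omega-2\epsilon|h|^2$ depends only on $t$. By Eq.~\eqref{eq:m5}, $c=\ii(\Omega-2\epsilon|h|^2-\delta)$, which a time-dependent phase removes. The equation is now the NLSE \eqref{eq:I}, and
\begin{equation}
\kappa=-h,\quad \mu=\ii h,\quad \chi=-\ii h_x,\quad T=0,\quad \Omega=\delta+2\epsilon|h|^2 .
\label{eq:darboux}
\end{equation}
Equation~\eqref{eq:m6} and the last equation of \eqref{eq:c2} both state that $h$ solves the NLSE. This is the classical Darboux transformation of the seed $h$~\cite{Matveev}, written for squared eigenfunctions.

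Conversely, for any solution $h\not\equiv0$ of the NLSE, Eqs.~\eqref{eq:c1}--\eqref{eq:m6} hold with these coefficients. Take $\delta=1$ and $s_2=\bar s_1$, and solve Eq.~\eqref{eq:frame} with $(F,F_x,Z)=(1+\epsilon s_1s_2,\,1-\epsilon s_1s_2,\,2s_1)$ at one point. Equation~\eqref{eq:quadric} and condition (i) hold, and (ii) holds because $\kappa\not\equiv0$.

For the root \eqref{eq:root2}, conjugation allows $\alpha=1$. Put $\lambda=a_x/(4a)$ and $n=\epsilon|h|^2$, both of which are real. Equations~\eqref{eq:c1} and \eqref{eq:m4} give
\[
\chi=\tfrac32(1-\ii)(ah)_x=-\tfrac12(1+3\ii)ah_x ,
\]
so that
\[
h_x=-3(1-\ii)\lambda h,\qquad \chi=3(2+\ii)a\lambda h,\qquad n_x=-6\lambda n .
\]
Equation~\eqref{eq:m5} becomes $c=\ii\Omega-a[2\ii\delta+(2+4\ii)n]$. The last equation of \eqref{eq:c2} and Eq.~\eqref{eq:m6} then provide two expressions for $h_t$:
\begin{align*}
h_t/h-\ii\Omega&=-a\bigl[3(3-\ii)\lambda_x+(18+24\ii)\lambda^2+3\ii\delta\bigr],\\
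h_t/h-\ii\Omega&=-a\bigl[3(1-\ii)\lambda_x+18\ii\lambda^2-(1-2\ii)\delta+(1+\ii)n\bigr].
\end{align*}
Their difference is $6\lambda_x+(18+6\ii)\lambda^2+(1+\ii)(\delta-n)=0$, that is,
\[
n=\delta+6\lambda^2,\qquad \lambda_x=-2\lambda^2 .
\]
Together with $n_x=-6\lambda n$, this gives $\lambda(\delta+2\lambda^2)=0$. Thus $\lambda$ is constant, and $\lambda_x=-2\lambda^2$ forces $\lambda=0$.

It follows that $\epsilon=\delta$, $|h|=1$, and $a$ and $h$ depend only on $t$. A change of time and of phase sets $a=h=1$. Then
\[
\chi=0,\qquad \Omega=3\delta,\qquad c=-(2+3\ii)\delta,\qquad g=(1+3\ii)\delta ,
\]
and multiplication of $\psi$ by $\ee^{3\ii\delta t}$ gives Eq.~\eqref{eq:II}.

The system \eqref{eq:frame} now has constant coefficients. Fix admissible parameter values. Since $Z_x=-\nu F_x$, one can write $Z+\nu F=y_1(t)+\ii y_2(t)$ with real $y_j$. The other equations become
\[
F_{xx}=\delta(y_1+y_2-F),\qquad F_t=3\delta(y_2-y_1),\qquad y_1'=-3\delta y_1,\qquad y_2'=3\delta y_2 .
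\]
Hence $F=f(x)+y_1+y_2$ with $f''=-\delta f$, and $G=Z+F=-\ii(f+\nu y_1)$. Equation~\eqref{eq:quadric} reads $f'^2+\delta f^2=2\delta y_1y_2$. If $y_2\ne0$, then $f/y_2=e_1+e_2$ and $y_1/y_2=2e_1e_2$, with $e_j$ as in Eq.~\eqref{eq:new}. Since $|y_2|^{-\ii}$ is proportional to $\ee^{-3\ii\delta t}$, this is the solution \eqref{eq:new}. The case $y_2=0$ gives its limits $s_j\to\infty$.

The solution \eqref{eq:new} can be verified directly. Put $\Sigma=e_1+e_2$ and $\Pi=e_1e_2$, so that $F=1+\Sigma+2\Pi$ and $G=\Sigma+2\nu\Pi$ with $\nu=1+\ii$. Then
\begin{gather*}
F_x^2=G_xF_x=-\delta(\Sigma^2-4\Pi),\qquad G\bar G=\Sigma^2-4\Pi+4\Pi F,\\
G_t-G_{xx}+2\delta G=-8\delta\nu\Pi,\qquad F_t-F_{xx}=-2\delta(\Sigma+6\Pi).
\end{gather*}
The right side of Eq.~\eqref{eq:tri} is $4\delta\nu(\nu+1)\Pi FG$. The left side is
\[
-2\delta\nu FG(\bar G-\Sigma-6\Pi)=4\delta\nu(3-\bar\nu)\Pi FG .
\]
They agree because $3-\bar\nu=\nu+1$. Conditions (i) and (ii) are evident.

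The outcome of case (B) is as follows.
\begin{proposition}\label{prop}
Let $F=\bar F$ be irreducible, let $F,G,\bar G$ be linearly independent, and let Eq.~\eqref{eq:tri} hold. Then one of the following occurs.
\begin{itemize}
\item[(a)] $F$ stays in a fixed plane, and $G$ is a function times a fixed element of $\mathcal V$.
\item[(b)] $\alpha=0$, and the equation and the family are of type {\rm(I)}.
\item[(c)] $\alpha=\pm1$, $|h|\equiv1$, and the equation and the family are of type {\rm(II)}.
\end{itemize}
\end{proposition}
Condition (ii) excludes (a), so only the uniqueness in Theorem~\ref{thm} remains to be shown.

\subsection{Uniqueness of the dissipative families}
\label{sec:unique}
For (III), fix variables in which $a=1$. By Sect.~\ref{sec:A}, a gauge transformation then leads to the normal form. Since $\arg\nu(\nu+1)=\arctan\alpha+\arctan(\alpha/2)$ increases from $-\pi$ to $\pi$, the phase of $g$ determines $\alpha$. Its modulus determines $|\Lambda|$, and the reality of $\hat b$ determines $\partial_x\arg\Lambda$. This fixes $\hat b$ and $C=-\re\hat c$, and $\hat c=-\nu C$ fixes $\partial_t\arg\Lambda$. The system \eqref{eq:lin} is therefore determined by the equation.

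For (II), suppose that an equation with $a=1$, $b=0$ and constant $|g|$ is transformed into Eq.~\eqref{eq:II}. By Eq.~\eqref{eq:equiv}, $\eta_x^2=\tau'$, and $|\Lambda|^2$ is a constant multiple of $\tau'$. In the equation $\eta_t=2\eta_x\Lambda_x/\Lambda$, the left side is real and the right side is imaginary, so both vanish. Thus $\eta_x$, $\tau'$ and $|\Lambda|$ are constant, and
\begin{equation}
\re c=-2\delta\eta_x^2 .
\label{eq:gain}
\end{equation}
In particular, Eq.~\eqref{eq:II} is mapped to itself only by translations, reflections of $x$ and constant phases. These preserve the set \eqref{eq:new} up to phase, and Theorem~\ref{thm} is proved. \qed

By uniqueness, a family of type (II) or (III) cannot be deformed by a further parameter, such as the position of a third wave, into different two-phase families of the same equation.

\section{Transfer of exact solutions of the nonlinear Schr\"odinger equation}
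\label{sec:transfer}
Bright $N$-solitons of Hirota form depend on complex amplitudes $\sigma_1,\dots,\sigma_N$. The functions $F$ and $G$ are polynomials of degree at most one in each $\sigma_j$ and each $\bar\sigma_j$, with analytic coefficients. Under $\sigma_j\to\ee^{\ii\vartheta}\sigma_j$ for all $j$, the real function $F$ is invariant and $G$ is multiplied by $\ee^{\ii\vartheta}$. Their lowest terms are $F=1+\cdots$ and $G=\sum_j\sigma_j\phi_j(x,t)+\cdots$.

\begin{corollary}
Let $N\ge2$, and let $\phi_1$ and $\phi_2$ be linearly independent. If $GF^{-\nu}$ solves Eq.~\eqref{eq:CGL} for all amplitudes, then $\alpha=0$ and the equation is equivalent to the NLSE.
\end{corollary}
\begin{proof}
Put $s_1=\sigma_1$, $s_2=\bar\sigma_1$ and $\sigma_j=0$ for $j\geq3$. At $\sigma_2=0$ one has $F=1+fs_1s_2$ and $G=\phi_1s_1$. Here $f\not\equiv0$, since a cubic equation cannot be solved by all multiples of $\phi_1$. Near a point where $f\phi_1\neq0$, the hypotheses of Proposition~\ref{prop} hold for $\sigma_2=0$, and hence for small $\sigma_2$.

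The normalized $|h|$ of Sect.~\ref{sec:B} is continuous in $\sigma_2$. It vanishes at $\sigma_2=0$, where $G\in F^\perp$. This excludes (c) for small $\sigma_2$. The coefficients of $1$ and $s_1$ in $G$ are $\sigma_2\phi_2$ and $\phi_1+O(|\sigma_2|^2)$. They are linearly independent for small $\sigma_2\neq0$, which excludes (a). \qed
\end{proof}

The method of~\cite{Uchiyama} evaluates solutions of the NLSE at complex valued functions of $x$ and $t$. Its scope is decided by the Peregrine soliton
\[
\varphi(\eta,\tau)=\Bigl[1-\frac{4(1+2\ii\tau)}{1+4\eta^2+4\tau^2}\Bigr]\ee^{\ii\tau}.
\]
\begin{corollary}\label{cor:complex}
Let $\Lambda\neq0$, $\eta$ and $\tau$ be complex valued analytic functions of $(x,t)$, with $\eta$ and $\tau$ not both constant. Suppose that $\Lambda\varphi(\eta+\eta_0,\tau+\tau_0)$ solves Eq.~\eqref{eq:CGL} for all real $(\eta_0,\tau_0)$ in an open set. Then $\eta$ and $\tau$ are real, and the equation is equivalent to the NLSE.
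\end{corollary}
\begin{proof}
Put $s_1=\bar s_2=\eta_0+\ii\tau_0$ and $\zeta_{1,2}=\eta\pm\ii\tau$. Up to a constant phase, the solution is $\psi=G/F$ with
\[
F=1+4(s_1+\zeta_1)(s_2+\zeta_2),\qquad
G=\Lambda\ee^{\ii\tau}\bigl[F-4(1+s_1+\zeta_1-s_2-\zeta_2)\bigr].
\]
The form $F$ is irreducible and does not divide $G$. Equation~\eqref{eq:CGL} is an identity of rational functions of $s_1$ and $s_2$.

Suppose that $\bar F\neq F$. The two forms are then not proportional, so $\bar\psi=\bar G/\bar F$ and its derivatives are regular at generic points of $\mathcal C$. By the conjugate equation, $\bar\psi^2\psi$ is regular there as well. Hence $F$ divides $\bar G$, and $|\psi|^2$ is independent of the parameters. The poles of third and second order in Eq.~\eqref{eq:CGL} now show that $F$ divides $F_x$ and $F_t$. As the coefficient of $s_1s_2$ in $F$ is constant, $F_x=F_t=0$. This makes $\eta$ and $\tau$ constant, a contradiction.

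Thus $\bar F=F$, which means that $\eta$ and $\tau$ are real. Modulo $F$, the forms $G$ and $\bar G$ are nonzero multiples of $1\pm2\ii(\tau+\tau_0)$, so Proposition~\ref{prop} applies with $\alpha=0$. In case (a), the ratios of the coefficients of $G$ would make $\zeta_1$ and $\zeta_2$ constant. Only (b) remains. \qed
\end{proof}

The coefficients of equations equivalent to the NLSE are given in~\cite{Ozemir}. One necessary condition can be read from Eq.~\eqref{eq:equiv} when $a=\ii p$, $b=0$ and $g=\ii q$. The functions $p$ and $q$ must be real, and $p\eta_x^2$, $q|\Lambda|^2$ and $\eta_x|\Lambda|^2$ must be independent of $x$. Hence so is $pq^2$. The example in~\cite{Uchiyama} has $pq^2=(1+x^2)/(1+t)$. By Corollary~\ref{cor:complex}, the Peregrine solitons do not transfer to it under any choice of $\Lambda$, $\eta$ and $\tau$ of the above kind.

\section{Examples of dissipative solutions}
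For $\delta=1$ and $s_1=s_2=1$, Eq.~\eqref{eq:new} gives
\begin{equation}
\psi=\frac{2\ee^{-3t}\cos x+2(1+\ii)\ee^{-6t}}{(1+2\ee^{-3t}\cos x+2\ee^{-6t})^{1+\ii}},
\label{eq:breather}
\end{equation}
which solves $\psi_t=\psi_{xx}-2\psi+(1+3\ii)|\psi|^2\psi$. It is smooth on the whole plane, because
\[
F=2\ee^{-3t}\bigl[\cos x+\sqrt2\cosh(3t-\log\sqrt2)\bigr]>0 .
\]
The bracket has the same form as the denominator of the Akhmediev breather. As $t\to-\infty$, the solution approaches the uniform oscillation of amplitude $\sqrt2$. A periodic modulation grows, and $|\psi|=|1+P|$ reaches its largest value $2$ at $(x,t)=(\pi,0)$. The field then decays to zero. Equation~\eqref{eq:breather} is thus a dissipative breather and an explicit heteroclinic connection.

For $\delta=-1$ and $s_1=s_2=1$, the solution is Eq.~\eqref{eq:intro}. After scaling, the equation takes the standard form $A_t=A+A_{xx}-(1+3\ii)|A|^2A$. For large negative $t$, two fronts of speed $3$ invade the zero state and leave plane waves of amplitude $1$ behind them. After they meet, the uniform oscillation of amplitude $\sqrt2$ fills the region $|x|<3t$. This solution is even in $x$ and never vanishes. The collision of Nozaki and Bekki, $(e_1-e_2)/(1+e_1+e_2)^{1+\ii\alpha}$, is odd in $x$ and leaves a standing hole.

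Class (III) is large. Equation~\eqref{eq:UW} can be solved for $b_{xxx}$ and $C_{xxx}$, so by the Cauchy-Kovalevskaya theorem its solutions depend on six arbitrary analytic functions of $t$. One solution is $b=\frac32\tanh x$, $C=-\frac12$. For every real $\alpha$, the equation
\[
\psi_t=\psi_{xx}+\tfrac32(\tanh x)\psi_x+\tfrac12\nu\psi-\nu(\nu+1)|\psi|^2\psi
\]
is therefore solved by $\psi=F_xF^{-\nu}$ with
\[
F=\ee^{-t/2}\Bigl(1+s_1\int_0^x\frac{\mathrm dy}{\sqrt{\cosh y}}\Bigr)+s_2\ee^{t}\sqrt{\cosh x}.
\]
These solutions are smooth and bounded for $s_2>0$ and small $|s_1|$. For $\alpha=0$ and real $\psi$, class (III) consists of cubic heat equations. Solutions of the form $F_x/F$ are classical for these when the coefficients are constant~\cite{Cariello,Clarkson}, and variable coefficient versions were studied by symmetry methods in~\cite{VPS,VBZS}.

\section{Related physical models}
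In the plasma and optical models collected in~\cite{Uchiyama}, the coefficients depend only on the evolution variable. For such models Theorem~\ref{thm} becomes explicit.

\begin{corollary}
Let $b=0$, let $a,c,g$ depend only on $t$, and suppose that $a$ and $g$ are not both purely imaginary. A two-phase family exists if and only if $a$ is real, $g/a$ has a constant phase and is not positive, and
\begin{equation}
\re c+\frac12\frac{\mathrm d}{\mathrm dt}\log\Bigl|\frac ga\Bigr|=c_0\,a
\label{eq:balance}
\end{equation}
for a constant $c_0$. A family of type {\rm(III)} then always exists. One of type {\rm(II)} exists exactly when $g/a$ is a real multiple of $1\pm3\ii$ and $c_0\re(g/a)<0$.
\end{corollary}
\begin{proof}
Type (I) is excluded by Eq.~\eqref{eq:equiv}. Types (II) and (III) require the stated conditions on $a$ and on the phase of $g/a$. A change of time and a gauge $\Lambda(t)$ then give $\psi_t=\psi_{xx}+c_0(t)\psi+g_0|\psi|^2\psi$, where $g_0$ is constant and $c_0(t)$ is defined by Eq.~\eqref{eq:balance}.

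For type (II), $c_0$ is constant and has the stated sign by Eq.~\eqref{eq:gain}. For type (III), the remaining gauge has constant modulus, so $\hat b=2\Lambda_x/\Lambda$ is both real and imaginary and must vanish. Then $C=-c_0(t)$, and Eq.~\eqref{eq:UW} makes it constant.

Conversely, every $g_0$ that is not positive is a positive multiple of $-\nu(\nu+1)$ for some $\alpha$, and constant $C$ with $b=0$ solves Eq.~\eqref{eq:UW}. Under the last conditions of the statement, a scaling and possibly a conjugation give Eq.~\eqref{eq:II}. \qed
\end{proof}

In this setting, the family of type (III) is the collision of~\cite{NB84}, together with its trigonometric and polynomial versions. The condition that $a=\ii p$ be real means that the dispersion $\re p$ vanishes. A fiber model with nonzero dispersion and with either spectral filtering or nonlinear gain therefore has no two-phase family, however its coefficients vary along the fiber.

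\section{Conclusion}
In this paper, the two-phase families of Hirota type have been classified for the CGLE with arbitrary analytic coefficients. They are the Darboux transforms for the NLSE, the solutions \eqref{eq:new} of one exceptional pair of dissipative equations, and the solutions generated by the linear system \eqref{eq:lin}. The exceptional equations have an exact breather and a second exact collision of fronts. Bright multi-solitons of Hirota form, and Peregrine solitons in transformed variables, occur only for equations equivalent to the NLSE.

The classification concerns families in which $F$ and $G$ have degree at most one in each parameter. It does not exclude isolated solutions, families of higher degree or elliptic solutions. These, and the stability of the new solutions, remain to be studied.

\end{document}
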